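\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\load}{\operatorname{load}}

\begin{document}
\title{Connectivity, expansion and the pebbling number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pebbling number of a graph on $n$ nodes is at least $n$, and
graphs for which equality holds are said to be Class~0. We prove that
the connectivity needed to force a graph of diameter $d$ into Class~0
is of order $2^d/d$. The best earlier upper bound was of order $4^d$.
We also prove that every graph whose expansion exceeds an absolute
constant is Class~0. As applications, we show that the largest girth
of a Class~0 graph is of order $\log n$, and that the random graph
process becomes Class~0 at the very step when its minimum degree
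reaches three.
\end{abstract}
\maketitle

\subsection*{Introduction}\noindent
In the pebbling game of Chung \cite{chung}, a move takes two pebbles
from a node of a graph, throws one away and puts the other on a
neighbour. One wants to know how many pebbles guarantee success,
however they are distributed at the start. If success means occupying
all nodes at once, the answer is the cover pebbling number, and
Sj\"ostrand \cite{sjostrand} and Vuong and Wyckoff \cite{vuong}
showed that it always equals its obvious lower bound. If success means
occupying any one prescribed node, the answer is the {\em pebbling
number}. No such formula can be expected for it, since deciding whether
it is at most a given number is $\Pi_2^{\mathrm P}$-complete
\cite{milans}.

We can still ask when the obvious lower bound is right. A graph on $n$
nodes needs at least $n$ pebbles, because no move is possible when
$n-1$ pebbles lie on different nodes. If $n$ pebbles always suffice,
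the graph is {\em Class~0}. Clarke, Hochberg and Hurlbert \cite{chh}
proved that 3-connected graphs of diameter two are Class~0, and
conjectured that for every $d$ there is a least number $k(d)$ such that
all $k(d)$-connected graphs of diameter at most $d$ are Class~0.
Czygrinow, Hurlbert, Kierstead and Trotter \cite{chkt} confirmed this
in 2002, with the bounds
$$2^d/d\le k(d)\le 2^{2d+3}.$$
As far as we know, this gap has not been narrowed since. They deduced
that the random graph $G(n,p)$ is Class~0 with high probability when
$p\ge n^{\varepsilon-1}$, leaving the threshold open. Czygrinow and
Hurlbert \cite{girth} then showed that the largest girth of a Class~0
graph has order between $\sqrt{\log n}$ and $\log n$. See
\cite{survey} for a survey.

We settle the order of magnitude in all three problems.
Theorem~\ref{th:conn} says that $k(d)=\Theta(2^d/d)$.
Theorem~\ref{th:exp} says that good expanders are Class~0 even when
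their degrees are bounded, and this answers the girth question.
Theorem~\ref{th:random} finds the exact step at which a random graph
becomes Class~0. The absolute constants in the first two theorems are
large, and we have not tried to optimize them.

\subsection*{Pairs, wires and flows}\noindent
Graphs are finite, simple and undirected. Fix a distribution with
$c(v)$ pebbles on the node $v$, and a target node $r$. A node is
{\em empty} if $c(v)=0$ and {\em occupied} otherwise. Let $Z$ be the
set of empty nodes and put $z=|Z|$. The node $v$ holds
$s(v)=\lfloor c(v)/2\rfloor$ {\em pairs}, and $U=\sum_v s(v)$ is the
total number of pairs. There are at most $2U+n-z$ pebbles, so
\begin{equation}\label{eq:pairs}
U\ge z/2\quad\text{whenever there are at least $n$ pebbles.}
\end{equation}

It is convenient to allow a move from a node to itself. This only
discards a pebble, so it never helps. The first lemma is well known
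\cite{moews,milans}.

\begin{lemma}\label{lem:balance}
Given a multiset of moves, let the {\em balance} of $v$ be $c(v)$, plus
the number of moves into $v$, minus twice the number of moves out of
$v$. If no balance is negative, then some legal sequence of moves
leaves on each node at least as many pebbles as its balance.
\end{lemma}
\begin{proof}
Deleting a directed cycle of moves lowers no balance. When no cycle
remains, let the nodes take turns in topological order, each making all
its moves in one turn.
\end{proof}

A {\em wire} is a sequence of nodes $v_0v_1\cdots v_\ell$, with
$\ell\ge1$, in which consecutive nodes are equal or adjacent and the
{\em inner nodes} $v_1,\ldots,v_{\ell-1}$ are occupied. If the nodes
are distinct, a pair on $v_0$ can be turned into a pebble on $v_\ell$
at the expense of one pebble from each inner node. This is the
operation that drives the proofs in \cite{sjostrand} and \cite{chkt}.

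The difficulty is that a wire can be used only once. We get around it
by using wires fractionally. A {\em flow} is a finite collection of
wires with positive real weights. We write $\out(v)$ and $\inn(v)$ for
the total weight of the wires starting and ending at $v$, and say that
$v$ {\em sends} and {\em receives} these amounts. We write $\load(v)$
for the total weight of the wires having $v$ as an inner node, counted
with multiplicity. The load of the flow is the largest load of a node.
Call $v$ {\em solvent} if
$$s(v)+\inn(v)-2\out(v)\ge4.$$

\begin{lemma}\label{lem:round}
Suppose there is a flow of load at most $1/2$ in which $r$ is solvent,
and so is every node with $\out(v)>s(v)/2$. Then $r$ can be pebbled.
\end{lemma}
\begin{proof}
Break the wires into single steps. The weight of the steps entering $v$
is $a(v)=\inn(v)+\load(v)$, and the weight of those leaving $v$ is
$b(v)=\out(v)+\load(v)$. Call $v$ a {\em relay} if $c(v)=1$ and $v$ is
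not solvent. A relay has $\out(v)=0$.

We form a circulation on two copies $v^-,v^+$ of each node and one
extra point $*$. The steps from $v$ to $w$ give an arc $v^+w^-$ with
their total weight. For a relay $v$, put $\load(v)$ on the arc $v^-v^+$
and $\inn(v)$ on the arc from $v^-$ to $*$. For any other $v$, put
$a(v)$ on the arc from $v^-$ to $*$ and $b(v)$ on the arc from $*$ to
$v^+$. By the integrality theorem for circulations, all values can be
rounded up or down so as to give an integer circulation. Read its
values on the arcs $v^+w^-$ as a multiset of moves.

A relay makes at most one move, and only if it receives a pebble, so
its balance is nonnegative. A solvent node has balance at least
$$c(v)+\lfloor a(v)\rfloor-2\lceil b(v)\rceil
>s(v)+\inn(v)-2\out(v)-\load(v)-3>0.$$
Any remaining node either has $c(v)=0$ and $b(v)=0$, or has $s(v)\ge1$
and $b(v)\le s(v)/2+1/2\le s(v)$. In both cases its balance is
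nonnegative. Now apply Lemma~\ref{lem:balance}.
\end{proof}

We will also use the fan form of Menger's theorem. If the graph is
$k$-connected and $z>k$, then every node $v$ has a {\em fan}, that is,
$k$ paths from $v$ to $Z\setminus\{v\}$ which are disjoint apart from
$v$ and have no inner node in $Z$. These paths are wires.

\subsection*{The connectivity theorem}\noindent
Take a path of length $d\ge2$, replace each inner node by a clique of
size $k$, and join consecutive parts completely. This graph is
$k$-connected and has $(d-1)k+2$ nodes, while $2^d-1$ pebbles on one
end do not reach the other. Hence $k(d)\ge(2^d-2)/(d-1)\ge2^d/d$, which
is the lower bound of \cite{chkt}. Up to a constant factor, there is no
worse example.

\begin{theorem}\label{th:conn}
There is an absolute constant $K$ such that every graph of diameter at
most $d$ and connectivity at least $K2^d/d$ is Class~0. Thus
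$k(d)=\Theta(2^d/d)$.
\end{theorem}

The plan is to collect the pairs into piles, to move the piles part of
the way towards $r$, and to merge many of them there. We gain the
factor $d$ because a pile can be stopped at about $d$ different stages
of its journey, and all the stopping places compete for the same empty
nodes. The first lemma makes the piles.

\begin{lemma}\label{lem:piles}
Let $k$ be sufficiently large and put $M=\lfloor k^{1/3}\rfloor$.
Suppose that the graph is $k$-connected, $z>k$ and $U\ge z/2$. Then
there is a flow of load at most $1$ and total weight at least $U/32$,
with $\out(v)\le s(v)$ for all $v$, whose wires all end in a set of at
most $U/M$ nodes.
\end{lemma}
\begin{proof}
Suppose not. Regard the pairs as $U$ separate sources of capacity one,
and give each occupied node capacity one as an inner node. By the
max-flow min-cut theorem, every set $H$ of at most $U/M$ nodes has a
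cut $X(H)$ consisting of fewer than $U/32$ pairs and occupied nodes.
This means that every wire from a pair outside $X(H)$ to $H$ has an
inner node in $X(H)$.

Choose a set $A$ of $\lfloor U/M\rfloor$ pairs uniformly at random, and
let $H$ be the set of nodes holding them. For a pair or an occupied
node $x$, let $y(x)$ be the probability that $x\in X(H)$. Then
$\sum_x y(x)<U/32$. Call a pair $p$ {\em good} if $y(p)\le1/8$. At
least $3U/4$ pairs are good. Call a wire {\em short} if the sum of $y$
over its inner nodes is at most $1/(8M)$, and {\em long} otherwise. A
good pair {\em sees} a node if it has a short wire to that node, and a
node is {\em crowded} if at least $M$ good pairs see it.

We claim that an occupied crowded node $x$ has $y(x)\ge1/4$. Take good
pairs $p_1,\ldots,p_M$ with short wires to $x$. Since $U>k/2$ is much
larger than $M$, the probability that $A$ contains none of them is at
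most $(1-|A|/U)^M\le1/2$. If $p_j\in A$, then the wire of $p_1$
followed by the reversed wire of $p_j$ is a wire from $p_1$ to $H$. So
$X(H)$ contains $p_1$, or $x$, or an inner node of one of the $M$
wires. Therefore $1/2\le1/8+y(x)+1/8$, as claimed. It follows that the
set $Y$ of nodes that are empty or crowded has size at most
$z+U/8\le3U$.

For each good pair $p$, take a fan from its node and stop each path at
its first node in $Y$ after the start. This gives $k$ wires with
distinct ends in $Y$ and with disjoint sets of inner nodes, none of
which is crowded. If one of these wires is long, then $p$ sees its
inner nodes up to and including the first one at which the sum of $y$
exceeds $1/(8M)$. A node that is not crowded is seen by fewer than $M$
good pairs. So the number of long wires, over all good pairs, is at
most
$$8M\cdot M\sum_x y(x)\le M^2U/4.$$
At most $M^2U/(2k)\le U/4$ good pairs have more than $k/2$ long wires.
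We keep the other good pairs, at least $U/2$ in number, together with
their short wires. A pair sees all inner nodes of its short wires, so
each node is an inner node of fewer than $M$ kept wires.

Now put each node of $Y$ into a set $H'$ independently with probability
$1/(12M)$. By Markov's inequality, $|H'|>U/M$ has probability at most
$1/4$. For a kept pair, the number of its kept wires ending in $H'$ is
binomial with mean at least $k/(24M)\ge M^2/24$. For large $k$, it is
less than $M$ with probability at most $1/4$. The probability that this
happens for more than half of the kept pairs is then at most $1/2$.
Hence there is an $H'$ of size at most $U/M$ such that at least $U/4$
pairs have $M$ kept wires each into $H'$. Giving these wires weight
$1/M$, we obtain a flow of the kind that was assumed not to exist.
\end{proof}

The second lemma does the merging. A {\em station} is a marker placed
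on a node, and several stations may share a node. A wire sent by a
station starts at its node. It will be essential that the receiving
station is numbered no lower than any of its suppliers.

\begin{lemma}\label{lem:merge}
Suppose that the graph is $k$-connected and $z>k$. Let stations
$1,\ldots,F$ be given, and let $\sigma$ satisfy $F\sigma>10z$. Then
there is a station $j$ such that, for every $u$ with
$10\le u\le\sigma$, there are a set $Q$ of nodes and a flow of load at
most $1/4$ with the following properties.
\begin{enumerate}
\item Each of the stations $1,\ldots,j$ sends at most $u$.
\item Each node of $Q$ receives $5$ and sends a further $1/8$. Nothing
else is sent.
\item The node of station $j$ is not in $Q$ and receives at least
$uk/(48\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider flows from the stations to the empty nodes in which each
station sends at most $\sigma$, each occupied node has load at most
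$1/8$, and each empty node receives at most $10$. As $F\sigma>10z$, the
stations cannot all send $\sigma$ at once. Let $j$ be the least number
such that the stations $1,\ldots,j$ cannot do so. Take a maximum flow
and a minimum cut for these $j$ stations. The cut consists of some
stations, a set $X$ of occupied nodes and a set $Z_0$ of empty nodes,
and its capacity is less than $j\sigma$.

Station $j$ is not in the cut. Otherwise, the rest of the cut would
have capacity less than $(j-1)\sigma$ and would block the first $j-1$
stations. So if $w$ is the node of station $j$, every wire from $w$ to
an empty node has an inner node in $X$ or ends in $Z_0$. Take a fan
from $w$ and stop each path at its first node in $X\cup Z_0$ after the
start. We get $k$ paths, disjoint apart from $w$, whose last nodes we
call {\em tips}.

The maximum flow saturates the cut, and each of its wires crosses the
cut exactly once. Discard the wires that cross at a station, and stop
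the others where they cross. In the resulting flow $g$, each node of
$X$ receives $1/8$ and each node of $Z_0$ receives $10$. The load of
$g$ is at most $1/8$, and each station sends at most $\sigma$.

Suppose first that at least $k/2$ tips lie in $X$. Keep the wires of
$g$ that end at these tips, and extend them backwards along the fan to
$w$. The load is at most $1/4$, and $w$ receives at least $k/16$.
Multiply all weights by $u/\sigma$ and let $Q$ be empty.

Otherwise, at least $k/2$ tips lie in $Z_0$. We build $Q$ from these
tips, one at a time, while selecting a part of $g$. Call a station
{\em spent} if it sends more than $u-5$ in the part selected so far. As
long as an unused tip in $Z_0$ receives at least $5$ in $g$ from
stations that are not spent, add it to $Q$ and select weight exactly
$5$ from those wires. No station ever sends more than $u$.

Let $m=|Q|$ when the process stops. Since $u-5\ge u/2$, at most $10m/u$
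stations are spent. They send at most $10m\sigma/u$ in $g$, so at most
$2m\sigma/u$ tips receive more than $5$ from them. Thus
$k/2\le m+2m\sigma/u\le3m\sigma/u$. Finally, let each node of $Q$ send
$1/8$ along the fan to $w$. The load is at most $1/4$, and $w$ receives
$m/8\ge uk/(48\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conn}]
We show that connectivity $k=\lceil2^{26}\cdot2^d/d\rceil$ suffices
when $d$ is large. Since $k(d)$ is nondecreasing, the remaining values
of $d$ only affect the constant $K$.

Take a distribution of $n$ pebbles in which $r$ is empty. By
\eqref{eq:pairs}, $U\ge z/2>0$. If $z\le k$, then the graph stays
connected when $Z\setminus\{r\}$ is deleted, and a single wire brings a
pebble to $r$. So assume that $z>k$.

{\em Making piles.} Take the flow of Lemma~\ref{lem:piles} and divide
its weights by four. Now the load is at most $1/4$, each $v$ sends at
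most $s(v)/4$, and a total of at least $U/128$ is received by at most
$U/M$ nodes. Divide the amount received by each node into {\em piles}
of size $P=M/256$, ignoring the remainder. There are at least
$U/(128P)-U/M=U/M$ piles.

{\em Choosing stations.} For each pile, fix a route
$x_d,x_{d-1},\ldots,x_0$ from its node $x_d$ to $x_0=r$, with
consecutive nodes equal or adjacent. Let $I$ be the set of integers $i$
such that
$$60\cdot2^d/P\le2^i\le k/384.$$
For large $d$ we have $I\subseteq\{0,\ldots,d\}$ and
$|I|\ge d/3-O(\log d)\ge d/4$. For every pile and every $i\in I$, place
a station of {\em level} $i$ on the node $x_i$ of its route. Number the
stations in order of nonincreasing level, and put
$\sigma=Pk/(2304\cdot2^d)$. The number $F$ of stations satisfies
$$F\sigma\ge\frac d4\cdot\frac UM\cdot\frac M{256}\cdot
\frac k{2304\cdot2^d}\ge\frac{2^{26}}{1024\cdot2304}\cdot\frac z2>10z.$$
Let $j$ be the station given by Lemma~\ref{lem:merge}, let $i$ be its
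level, and put $u=P2^{i-d}/6$. The definition of $I$ says precisely
that $10\le u\le\sigma$. We add the flow of Lemma~\ref{lem:merge} for
this $u$. Only stations of level at least $i$ send anything in it, and
the node of station $j$ receives at least $uk/(48\sigma)=2^{i+3}$.

{\em Moving along the routes.} On the route of every pile, add the
one-step wires $x_{\ell+1}x_\ell$ with weight $3u(2^{\ell-i+1}-1)$, for
$i\le\ell<d$. On the route of station $j$, also add the wires
$x_{\ell+1}x_\ell$ with weight $4(2^{\ell+1}-1)$, for $0\le\ell<i$. We
call the positions $i,\ldots,0$ of this route the {\em last stretch}.
One-step wires have no inner nodes, so the whole flow has load at most
$1/2$.

It remains to check solvency. A node may play several roles, and
$s(v)+\inn(v)-2\out(v)$ is the sum of the following contributions.
\begin{itemize}
\item The term $s(v)$ pays for what $v$ sends when the piles are made,
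and what $v$ receives then covers its piles. What is left is
nonnegative.
\item Position $d$ of a route has $P-6u(2^{d-i}-1)=6u$ left of its
pile. At a position $\ell$ with $i\le\ell<d$, the weight arriving along
the route exceeds twice the weight leaving by $3u$, not counting the
last stretch. A station at the position costs at most $2u$. So each
position $\ell\ge i$ contributes at least $u\ge10$.
\item Membership of $Q$ contributes $5-1/4$.
\item Each position of the last stretch contributes at least $4$. For
position $i$ we use the amount $2^{i+3}$ received by station $j$.
\end{itemize}
Thus every node with one of the last three roles is solvent, and $r$ is
such a node. Every other node sends at most $s(v)/4$. By
Lemma~\ref{lem:round}, $r$ can be pebbled.
\end{proof}

\subsection*{The expander theorem}\noindent
Theorem~\ref{th:conn} says nothing about large graphs of bounded
degree. For these, expansion can take the place of connectivity. Write
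$N[A]$ for the set of nodes in $A$ or adjacent to $A$, and put
$h=2^{32}$. By an {\em expander} we mean a graph on $n\ge2h$ nodes in
which
$$|N[A]|\ge\min(h|A|,\,3n/4)\quad\text{for every set $A$ of nodes.}$$
An expander is 1000-connected, since the smallest component $A$ left by
a smaller separating set would have $|A|\le n/2$ and
$|N[A]|<|A|+1000$.

\begin{theorem}\label{th:exp}
Every expander is Class~0. In fact, if a distribution on an expander
has $U\ge16$ and $z\le15U$, then two pebbles can be moved to any node.
\end{theorem}
\begin{proof}
The second statement implies the first. With $n$ pebbles and an empty
target we have $1\le z\le2U$ by \eqref{eq:pairs}. If $U<16$, then
$z\le30$, and connectivity gives a wire from a pair to the target. We
prove the second statement in two cases.

{\em Case 1: $U\ge n/256$.} We push the pebbles onto sparser and
sparser dominating sets. (Dominating sets were used to bound pebbling
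numbers by Chan and Godbole \cite{chan}.) A ball of radius $\ell$ has
at least $\min(h^\ell,3n/4)$ nodes. Let $J\ge1$ be the least integer
with $h^{2^J}\ge3n/4$. The minimum degree is at least $h-1$, so there
is a dominating set $D_0$ of size at most $n(1+\ln h)/h$, see
\cite[Theorem~1.2.2]{alon}. For $0<j<J$, let $D_j$ be a maximal set of
nodes whose balls of radius $2^j$ are disjoint. Let $D_J=\{r\}$. Then
$|D_j|\le n2^{-16\cdot2^j}$ for $j<J$. Moreover, every node is within
distance $2^{j+1}$ of $D_j$. For $j=J$ this is because any two balls of
radius $2^J$ meet.

We claim that at least $n2^{-8\cdot2^j}$ pebbles can be brought to
$D_j$. For $j=0$, each pair contributes a pebble. Moving from $D_j$ to
$D_{j+1}$ divides the number on each node by at most $2^{4\cdot2^j}$,
with a rounding loss of less than one. So at least
$n2^{-12\cdot2^j}-|D_j|\ge n2^{-16\cdot2^j}$ pebbles arrive, which
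proves the claim. Since $n>h^{2^{J-1}}=2^{16\cdot2^J}$, at least two
pebbles reach $r$.

{\em Case 2: $U<n/256$.} Let $Z'$ be the set of nodes with $c(v)\ne1$,
so that $|Z'|\le16U<n/16$. We use the standard device of removing a
maximal set that expands badly. Let $R$ be a maximal set, possibly
empty, with
$$|N[R]\setminus Z'|\le\min(h|R|/2,\,2n/3).$$
Then $|N[R]|<3n/4$, so $h|R|\le|N[R]|\le h|R|/2+|Z'|$. Hence
$|R|\le32U/h$ and $|N[R]\setminus Z'|<n/16$. Let $W$ be the set of
nodes outside $Z'\cup N[R]$. Each of them holds exactly one pebble. By
the maximality of $R$,
\begin{equation}\label{eq:W}
|N[A]\cap W|\ge\min(h|A|/2,\,0.6n)
\quad\text{whenever $A\cap R=\emptyset$.}
\end{equation}

Let $\ell\ge0$ be the least integer with $h^\ell>|R|$, and put
$t=2\cdot4^\ell$. We have
\begin{equation}\label{eq:U}
U\ge16\cdot64^\ell.
\end{equation}
For $\ell=0$ this is assumed, and otherwise
$U\ge h|R|/32\ge h^\ell/32$. In particular, $4^{\ell+1}$ and $t$ are
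less than $n/256$.

Every node $v\notin R$ has {\em layers} $B_0(v)=\{v\}$ and
$B_1(v),\ldots,B_{\ell+1}(v)\subseteq W$, where $B_{j+1}(v)$ is a
disjoint union of 4-element subsets of $N[x]$, one for each
$x\in B_j(v)$. They exist by \eqref{eq:W} and Hall's theorem. Different
layers may overlap.

First we move the pairs out of $R$. Let $R_j$ be the set of nodes at
distance at least $j$ from the complement of $R$. For $j\ge1$ we have
$N[R_{j+1}]\subseteq R_j\subseteq R$, and so $|R_j|\le|R|h^{1-j}$.
Thus every node is within distance $\ell$ of the complement. A node at
distance $j$ turns each batch of $2^j$ pairs into one pair outside $R$.
The number of pairs in incomplete batches is at most
$\sum_{j\ge1}2^j|R|h^{1-j}\le4|R|\le U/2$. By \eqref{eq:U}, we get at
least $U/2^{\ell+1}\ge t^22^{\ell+1}$ pairs outside $R$. If they occupy
fewer than $t$ nodes, then some node $v$ holds at least $t2^{\ell+1}$
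of them and can deliver a pair to each of $t$ nodes of
$B_{\ell+1}(v)$. In either case we obtain a set $A$ of $t$ nodes
outside $R$ with a pair on each. The original pebbles on $W$ have not
been used.

Next choose $v\notin R$ within distance $\ell$ of $r$, and let
$B=B_\ell(v)$. We claim that there are $t$ wires with disjoint sets of
inner nodes, all in $W$, one starting at each node of $A$ and two
ending at each node of $B$. If not, the max-flow min-cut theorem gives
sets $X\subseteq W$, $A'\subseteq A$ and $B'\subseteq B$ such that
$$|X|+|A\setminus A'|+2|B\setminus B'|<t$$
and no wire from $A'$ to $B'$ has all its inner nodes in
$W\setminus X$. Both $A'$ and $B'$ have more than $|X|/2$ nodes. If a
set $S$ outside $R$ has more than $|X|/2$ nodes, then by \eqref{eq:W}
the set $(N[S]\cap W)\setminus X$ has at least $\min(2|S|,0.55n)$
nodes. Iterating this operation from $A'$ and from $B'$, we arrive at
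two sets of more than $n/2$ nodes. A common node gives a forbidden
wire, and the claim follows.

Playing the pairs along these wires puts two pebbles on each node of
$B$. If each node of $B_{j+1}(v)$ has $2^m$ pebbles, with $m\ge1$, then
each node of $B_j(v)$ can be given $2^{m+1}$. So $v$ gets $2^{\ell+1}$
pebbles, and two pebbles reach $r$.
\end{proof}

\subsection*{Regular graphs and girth}\noindent
Consider a $\Delta$-regular graph on $n\ge2h$ nodes in which all
eigenvalues but the first have absolute value at most $\lambda$.
Tanner's inequality \cite{tanner} gives
$$|N[A]|\ge\frac{|A|}{\lambda^2/\Delta^2+|A|/n}.$$
If $\lambda\le2^{-17}\Delta$, then $\lambda^2/\Delta^2\le1/(4h)$ and
the right side is at least $\min(h|A|,3n/4)$. So the graph is Class~0.

Now fix a prime $p>2^{38}$ with $p\equiv1\pmod4$. For every large prime
$q\equiv1\pmod{4p}$, Lubotzky, Phillips and Sarnak \cite{lps} construct
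a $(p+1)$-regular graph on $q(q^2-1)/2$ nodes with $\lambda\le2\sqrt p$
and girth at least $2\log_pq$. These graphs are Class~0, and the ratio
of consecutive admissible primes $q$ tends to one. On the other hand, a
Class~0 graph has diameter at most $\log_2n$, so if it has a cycle then
its girth is at most $2\log_2n+1$. We have proved that {\em the largest
finite girth of a Class~0 graph on at most $n$ nodes is
$\Theta(\log n)$}.

\subsection*{Random graphs}\noindent
The random graph process starts with $n$ isolated nodes and adds the
edges one by one in uniformly random order. Adding an edge cannot take
a graph out of Class~0, so there is a single step at which the process
enters the class. As usual, {\em with high probability} means with
probability tending to one as $n\to\infty$.

\begin{theorem}\label{th:random}
With high probability, the random graph process becomes Class~0 exactly
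when its minimum degree becomes three. Consequently, if
$p=(\ln n+2\ln\ln n+x)/n$ with $x$ fixed, then the probability that
$G(n,p)$ is Class~0 tends to $\exp(-e^{-x}/2)$.
\end{theorem}

At that step the graph is an expander apart from a few scattered nodes
of low degree. We deal with those first.

\begin{lemma}\label{lem:low}
Let $G$ have minimum degree at least three, and let $L$ be a set of
nodes at pairwise distance at least three. If $G-L$ is an expander,
then $G$ is Class~0.
\end{lemma}
\begin{proof}
Take a distribution with as many pebbles as nodes and with $r$ empty.
Partition the nodes into the stars $N[v]$, for $v\in L$, and single
nodes. In each star, make moves from the centre so as to maximize the
number of pairs on its neighbours. For each part, let $q$ be the
resulting number of pairs outside $L$. In terms of the original
distribution, let $e$ be the sum of $c(v)-1$ over the part, and let
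$z_0$ be the number of its empty nodes outside $L$. We claim that
\begin{equation}\label{eq:star}
e\le4q-z_0/3.
\end{equation}
A single node has $e\le2q-z_0$. Consider a star with centre $v$. If all
neighbours are empty, then $z_0\ge3$ and $c(v)\le4q+3$, so
$e\le4q+2-z_0\le4q-z_0/3$. If some neighbour $w$ is occupied, sending
everything to $w$ would give it $q'$ pairs, where
$c(v)+2c(w)\le4q'+3$. Then $v$ and $w$ together contribute at most
$4q'$ to $e$, and the other neighbours count as single nodes. This
proves \eqref{eq:star}.

The values of $e$ sum to zero. So if $G-L$ now has $U'$ pairs and $z'$
empty nodes, then $z'\le12U'$. If $U'\ge16$, Theorem~\ref{th:exp} puts
two pebbles on $r$ or on a neighbour of $r$. Assume therefore that
$U'<16$. Then $z'<192$, and $G-L$ remains 2-connected when any of its
empty nodes are deleted.

The part containing $r$ has $e<4q$. This follows from \eqref{eq:star}
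if $r\notin L$, and from $e\le2q-1$ if $r\in L$. Hence $U'\ge1$, and
one wire reaches $r$ unless $r\in L$ and all its neighbours are empty.
In that last case it suffices to show that $U'\ge2$, for then Menger's
theorem gives two wires that bring two pebbles to a neighbour of $r$.

Suppose instead that $U'=1$. The star of $r$ has $e\le-4$, so some part
has $q=1$ and $e=4$. By the bounds above, this part is a star whose
centre $v$ has no empty neighbour. If $c(v)\ge4$, then moves to two
different neighbours give two pairs. Otherwise $c(v)=3$ and some
neighbour already holds a pair, so a move to another neighbour gives a
second one. Both cases contradict the maximality of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Generate the process by giving the possible edges independent uniform
labels in $[0,1]$. Let $G_\pm$ consist of the edges with label at most
$$p_\pm=(\ln n+2\ln\ln n\pm\ln\ln\ln n)/n.$$
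We use two classical facts about degrees \cite[Chapter~3]{bollobas}.
First, with high probability, $G_-$ has a node of degree at most two,
while $G_+$ has minimum degree three and at least two nodes of that
degree. Second, for $p$ as in the theorem, the probability that
$G(n,p)$ has minimum degree at least three tends to $\exp(-e^{-x}/2)$.
So only the first statement of the theorem needs proof.

Let $L$ be the set of nodes of degree at most $4h$ in $G_-$. With high
probability the following hold.
\begin{enumerate}
\item $|L|\le\sqrt n$, and the nodes of $L$ are at pairwise distance at
least three in $G_+$.
\item In $G_-$, every nonempty set $S$ of at most $n/\ln^3n$ nodes
spans fewer than $2|S|$ edges.
\item In $G_-$, every set $A$ of more than $n/(h\ln^3n)$ nodes has
$|N[A]|\ge\min(2h|A|,0.8n)$.
\end{enumerate}
These are first moment estimates. For (1), a given node lies in $L$
with probability $(\ln n)^{O(1)}/n$, and the expected number of paths
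of length at most two in $G_+$ with both ends in $L$ is
$(\ln n)^{O(1)}/n$. For (2), the expected number of bad sets of size
$m$ is at most $\bigl((en/m)(emp_-/4)^2\bigr)^m\le(O(1/\ln n))^m$. For
(3), there are $\exp(O(a\ln\ln n))$ choices for a bad set $A$ of size
$a$ together with $N[A]$. Each choice requires at least $an/5$ given
edges to be absent, which has probability at most $\exp(-(a/5)\ln n)$.

It follows that $G_--L$ is an expander. Indeed, its minimum degree is
at least $4h$ by (1). So in this graph $N[A]$ spans at least $2h|A|$
edges, and (2) gives $|N[A]|\ge h|A|$ when $|A|\le n/(h\ln^3n)$.
Larger sets are covered by (3) and the bound on $|L|$.

Let $G$ be the first graph of the process with minimum degree three,
and let $G'$ be the graph one step earlier. Then
$G_-\subseteq G'\subset G\subseteq G_+$, and $G$ is Class~0 by
Lemma~\ref{lem:low}.

To see that $G'$ is not, we use an obstruction found by Cranston,
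Postle, Xue and Yerger \cite{cranston}. The graph $G'$ has a node $v$
of degree at most two and another node $r$ of degree at most three.
Both lie in $L$, so $N[v]$ and $N[r]$ are disjoint. Put seven pebbles
on $v$, none on the rest of $N[v]\cup N[r]$, and one on every other
node. This makes at least $n$ pebbles. By the proof of
Lemma~\ref{lem:balance}, we may assume that each node makes all its
moves in one turn. The node $v$ must go first, and it sends out at most
three pebbles. From then on, the nodes other than $v$ hold at most one
pair in total. The first pebble to arrive at a neighbour of $r$ uses up
that pair without creating another, so $r$ is never reached.
\end{proof}

\end{document}
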